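\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{tikz}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\DeclareMathOperator{\Fix}{Fix}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Periodic points of sofic shifts and growth rates in SFTs]{Characterizations of periodic points of multidimensional sofic shifts, and of their growth in SFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in dimension at least two, every effective subshift is contained in a sofic shift with exactly the same points having a nonzero period. We deduce that the functions counting the finite orbits of a sofic shift by stabilizer are exactly the upper semicomputable functions of at most exponential growth. This determines all zeta functions of multidimensional sofic shifts. Finally, we characterize the triples formed by the lower growth rate of periodic points, the upper growth rate and the entropy of a shift of finite type.
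\end{abstract}

\maketitle

\section{Introduction}

A shift of finite type (SFT) consists of the colorings of $\ZZ^d$ that avoid finitely many patterns, and a sofic shift is a factor of an SFT. The first invariants used to tell such systems apart are the entropy and the numbers of periodic points, the latter being gathered in the zeta function. In dimension one both come from linear algebra. The entropy is the logarithm of an algebraic integer, it is also the growth rate of the periodic points, and the zeta function is rational \cite{LM}.

For $d\geq2$, computability takes the place of linear algebra. Hochman and Meyerovitch \cite{HM} proved that SFTs and sofic shifts have the same entropies, namely the nonnegative reals that can be computed from above. Jeandel and Vanier \cite{JV} described several sets of periods of SFTs by complexity classes. They also showed that every co-recursively enumerable set of rectangular lattices $n_1\ZZ\times\dots\times n_d\ZZ$ is the set of rectangular period lattices of a sofic shift. They left open the case of arbitrary lattices, and their result does not prescribe the number of points with a given period. For SFTs, Meyerovitch \cite{Mey} asked which asymptotics the number of periodic points can have.

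In this article we determine the periodic points of sofic shifts completely, and we answer the last question on the exponential scale. For a configuration $x$, let $\Gamma_x\subseteq\ZZ^d$ be its group of periods. Let $\Lat$ be the set of subgroups of finite index of $\ZZ^d$, and $[L]$ the index of $L\in\Lat$. For a subshift $X$, put $\Fix_L(X)=\{x\in X\mid L\subseteq\Gamma_x\}$. We consider three invariants:
\begin{itemize}
\item the \emph{orbit count} $c_X:\Lat\to\NN$, where $c_X(L)$ is the number of orbits of points $x\in X$ with $\Gamma_x=L$;
\item the \emph{zeta function} of Lind \cite{Lind},
\[
\zeta_X(s)=\exp\sum_{L\in\Lat}\frac{|\Fix_L(X)|}{[L]}\,s^{[L]};
\]
\item the \emph{growth rates} $\rho^-(X)$ and $\rho^+(X)$, which are the lower and upper limits of $n^{-d}\log\max(1,|\Fix_{n\ZZ^d}(X)|)$.
\end{itemize}
The orbit count determines the set of points of finite orbit up to an equivariant bijection, so it determines the other two.

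From now on $d\geq2$ is fixed. A subshift is \emph{effective} if an algorithm can list a set of forbidden patterns for it. Every sofic shift is effective, and the converse is false. Our main theorem says that points with a period do not detect the difference.

\begin{theorem}\label{thm:main}
For every effective subshift $Y\subseteq A^{\ZZ^d}$ there is a sofic shift $X$ with $Y\subseteq X\subseteq A^{\ZZ^d}$ such that every $x\in X$ with $\Gamma_x\neq\{0\}$ belongs to $Y$. Every Toeplitz point of $X$ belongs to $Y$ as well.
\end{theorem}

\begin{theorem}\label{thm:count}
For any $c:\Lat\to\NN$, there is a sofic shift $X$ of dimension $d$ with $c=c_X$ if and only if $c$ is upper semicomputable and, for some constant $C$, $c(L)\leq C^{[L]}$ for all $L$.
\end{theorem}

Functions with values in $\{0,1\}$ settle the case left open in \cite{JV}: the sets of finite-index period lattices of sofic shifts are exactly the co-recursively enumerable subsets of $\Lat$. Let $\pi_d$ be the zeta function of the one-point shift; for instance $\pi_2(s)=\prod_{k\geq1}(1-s^k)^{-1}$.

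\begin{corollary}\label{cor:zeta}
The zeta functions of sofic shifts of dimension $d$ are exactly the products $\prod_{n\geq1}\pi_d(s^n)^{a_n}$, where $(a_n)$ is an upper semicomputable sequence of nonnegative integers of at most exponential growth.
\end{corollary}

For SFTs the picture is different. Call a real number $\Sigma_1$, $\Pi_1$ or $\Sigma_2$ if it is respectively the supremum, the infimum or the lower limit of a computable sequence of rationals. Write $h(X)$ for the entropy.

\begin{theorem}\label{thm:growth}
For any reals $\rho^-,\rho^+,h$, there is a nonempty SFT $X$ of dimension $d$ with $(\rho^-(X),\rho^+(X),h(X))=(\rho^-,\rho^+,h)$ if and only if $0\leq\rho^-\leq\rho^+\leq h$ and the three numbers are respectively $\Sigma_2$, $\Sigma_1$ and $\Pi_1$.
\end{theorem}

Thus the growth rates $\rho^+$ of SFTs are the numbers computable from below, whereas their entropies are those computable from above. By Theorem~\ref{thm:count}, sofic shifts have more growth rates than SFTs, although they have the same entropies.

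The closest earlier result to Theorem~\ref{thm:main} is the simulation theorem of Aubrun and Sablik \cite{AS} and of Durand, Romashchenko and Shen \cite{DRS}, which improves on Hochman \cite{Hoc09}. It was recently recovered from a general theorem on substitutions by Callard, Guillon, Paviet Salomon and Vanier \cite{CGPV}. It says that an effective subshift whose points are all constant along one fixed axis is sofic. Theorem~\ref{thm:main} deals with all period vectors in a single sofic shift, and gives back the simulation theorem upon intersecting $X$ with the SFT of configurations constant along that axis. Our proof uses the simulation theorem for one-dimensional subshifts. Theorem~\ref{thm:main} also shows that sofic and effective shifts realize the same sets of horizontal periods and of $1$-periods, in the sense of \cite{JV}.

Our description is complete only for sofic shifts. For SFTs we obtain the growth rates and not the counts themselves. Nor do we settle the best known question on their periodic points, whether a strongly irreducible SFT of dimension $d\geq3$ must have one (see \cite{Hoc25}).

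Section~\ref{S:prelim} fixes the notation and states the results we borrow. Theorem~\ref{thm:main} is proved in Section~\ref{S:main}, which contains the main construction. Theorem~\ref{thm:count} and its corollary are derived from it in Section~\ref{S:count}. Section~\ref{S:growth}, on SFTs, is independent of the previous two.

\section{Preliminaries}\label{S:prelim}

\subsection{Symbolic dynamics}

Let $A$ be a finite alphabet. A \emph{pattern} is a map $P:D\to A$, whose \emph{support} $D\subseteq\ZZ^d$ is finite and nonempty. Its translate $P+v$ has support $D+v$ and takes the value $P(z)$ at $z+v$. The pattern \emph{occurs at $v$} in a configuration $x\in A^{\ZZ^d}$ if $x$ extends $P+v$. For a set of patterns $\F$, the subshift $X_\F$ consists of the configurations in which no pattern of $\F$ occurs. It is an SFT if $\F$ can be chosen finite, and effective if $\F$ can be chosen recursively enumerable.

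Sofic shifts are the images of SFTs under block maps. They are effective, and they are closed under finite products, finite intersections and block maps. We will therefore build them by superimposing sofic layers, adding finitely many local rules and erasing some layers. A sofic shift of dimension $2$, extended to be constant along $d-2$ further coordinates, is sofic.

A \emph{period} of $x$ is a vector $u$ with $x(z+u)=x(z)$ for all $z$. We call $x$ \emph{periodic} if $\Gamma_x\in\Lat$, and \emph{Toeplitz} if each of its patterns occurs at all points of a coset of some $L\in\Lat$. The entropy $h(X)$ is the limit of $n^{-d}\log N_n$, where $N_n$ counts the restrictions of points of $X$ to $[0,n)^d$.

Logarithms are in base $2$. Norms and distances refer to the supremum norm, and $\ve_1,\dots,\ve_d$ is the standard basis. For vectors, $z<z'$ means that $z_j<z'_j$ for every $j$.

\subsection{Computability}

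An element of $\Lat$ is given to an algorithm by a basis. A function $c:\Lat\to\NN$ is \emph{upper semicomputable} if $\{(L,k)\mid c(L)<k\}$ is recursively enumerable, and similarly for sequences.

\subsection{Known constructions}

\begin{theorem}[\cite{AS,DRS}]\label{thm:sim}
If $E\subseteq A^\ZZ$ is effective, then the set of configurations $(i,j)\mapsto y(i)$ with $y\in E$ is a sofic shift of dimension $2$.
\end{theorem}

A $p\times q$ \emph{substitution} $\sigma$ sends each letter to a block with support $[0,p)\times[0,q)$. Its subshift consists of the configurations all of whose patterns occur in some block $\sigma^n(\text{letter})$. By compactness, each of its points is, for every $n$, a regular array of such blocks of order $n$.

\begin{theorem}[Mozes \cite{Moz}; see \cite{ASadic} for this form]\label{thm:mozes}
The subshift of a $p\times q$ substitution with $p,q\geq2$ is sofic.
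\end{theorem}

\begin{theorem}[{\cite[Theorems 1.1 and 3.1]{HM}}]\label{thm:HM}
The entropies of SFTs of dimension $d\geq2$ are the nonnegative $\Pi_1$ numbers. If $\tilde N_n$ is the number of patterns on $[0,n)^d$ obeying the local rules of an SFT, then $n^{-d}\log\tilde N_n$ converges to its entropy from above.
\end{theorem}

We also use the Tietze--Nakajima theorem \cite{Tie,Nak}: a closed, connected and locally convex subset of $\RR^2$ is convex.

\section{Points with a period in sofic and effective shifts}\label{S:main}

We now prove Theorem~\ref{thm:main}. Write $Y=X_\F$ with $\F$ recursively enumerable. We may assume that $\F$ is nonempty and closed under translation.

Local rules cannot read the whole content of a large window, since too little information crosses its boundary. But one site is enough to show that a window differs from a given pattern. Moreover, if a point with a period contains a forbidden pattern, then this pattern occurs along an infinite arithmetic progression. So we inspect each forbidden pattern on a sparse set of positions, arranged to meet such progressions, and at each position we ask for one site of disagreement. The proof has three steps:
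\begin{itemize}
\item We describe closed curves, the probes, that point at the sites of a window, and show that there is room for one probe at every inspected position (Lemmas~\ref{lem:tests} and~\ref{lem:disjoint}).
\item We build a sofic skeleton to which the probes are attached (Lemma~\ref{lem:skeleton}).
\item We force the presence of probes by local rules (Lemma~\ref{lem:cone}).
\end{itemize}
The skeleton is a variant of the sparse nets of \cite{Rob,HM}, with a different prime on each axis. Sparse witnesses that avoid one another across scales were used by Hochman \cite{Hoc25}, for subshifts not required to be sofic.

We first treat the progressions whose direction lies in
\[
U=\{u\in\ZZ^d\mid u>0\text{ and }u_1>u_2\}.
\]
Fix a computable enumeration $(P_n,u^{(n)})_{n\geq0}$ of $\F\times U$.

\subsection{Probes and tests}

Let $p_1=2,\ p_2=3,\dots,p_d$ be the first $d$ primes, and $\nu_j$ the $p_j$-adic valuation, with $\nu_j(0)=\infty$. A site $z$ has \emph{level $n$} if $\nu_j(z_j)=n$ for every $j$. Translation by a vector of $Q_n\ZZ^d$, where $Q_n=(p_1\cdots p_d)^{n+1}$, preserves this property. Put
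\[
\va=(1,\dots,1),\qquad \vb=\va+\ve_2,\qquad \vf=\va-\ve_2 .
\]
Given a site $v$ and integers $0<t<s<2t$, consider the sites
\[
g=v+s\va,\qquad w=v+s\vf+2t\ve_2,\qquad g'=v+t\vb,\qquad m=v+t\vf+s\ve_2 .
\]
The \emph{probe} with \emph{tip} $v$ is the closed polygonal curve $v\to g\to w\to g'\to v$, shown in Figure~\ref{fig:probe}. It bounds a convex quadrilateral, and its sides have directions $\va,\ve_2,-\vf,-\vb$. We have $m<w$, and
\begin{equation}\label{eq:corners}
g_2=m_2,\quad g'_2=w_2,\qquad g_j=w_j,\quad g'_j=m_j\quad(j\neq2).
\end{equation}
The probe has \emph{level $n$} if $g$ and $g'$ do, and then so do $m$ and $w$. Nothing is required of the tip.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9]
\draw[gray,dashed] (2,2.3)--(2,4.7) (3,2.3)--(3,4.7) (1,3)--(4,3) (1,4)--(4,4);
\draw[very thick] (0,0)--(3,3)--(3,4)--(2,4)--cycle;
\foreach \x/\y in {0/0,3/3,3/4,2/4,2/3} \fill (\x,\y) circle (2.2pt);
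\node[left] at (0,0) {$v$};
\node[below right] at (3,3) {$g$};
\node[above right] at (3,4) {$w$};
\node[above left] at (2,4) {$g'$};
\node[above right] at (2,3) {$m$};
\draw[->] (4,0)--(5,0) node[right] {$\vf$};
\draw[->] (4,0)--(4,1) node[above] {$\ve_2$};
\end{tikzpicture}
\caption{A probe. The skeleton will fix $g$, $w$ and $g'$, and convexity will then fix the tip $v$.}
\label{fig:probe}
\end{figure}

\begin{lemma}\label{lem:tests}
From $n$ one can compute probes $K^1,\dots,K^{r}$ of level $n$, with associated sites $m^i,w^i$, together with letters $c^1,\dots,c^r\in A$ and positive integers $\delta_n,R_n,M_{n,1},\dots,M_{n,d}$, such that:
\begin{enumerate}[\upshape(1)]
\item The probes are split into five groups. For each group there is $y\in\ZZ u^{(n)}$ such that the tips of its probes form the support of $P_n+y$, and $c^i$ is the value of $P_n+y$ at the tip of $K^i$.
\item $m^1<w^1<m^2<w^2<\dots<m^r<w^r$.
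\item A line of $\RR^d$ parallel to $\va$, $\vb$, $\ve_2$ or $\vf$ comes within distance $\delta_n$ of at most one group.
\item The probes lie in the ball of center $0$ and radius $R_n-\delta_n$. Moreover $\delta_0=1$ and $\delta_{n+1}=2R_n$.
\item $M_{n,j}$ is a power of $p_j$ greater than both $2R_n$ and $p_j^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be any site. The $j$-th coordinates of $\va$ and $\vb$ are prime to $p_j$. By the Chinese remainder theorem, $v+s\va$ has level $n$ for all $s$ in some residue class modulo $Q_n$, and $v+t\vb$ has level $n$ for all $t$ in some residue class. Take $t>Q_n$ in its class, and $s\in(t,t+Q_n]$ in its class. This gives a probe of level $n$ with tip $v$. Increasing $t$ makes all coordinates of $m$ as large as we wish. Treating the sites of the support of $P_n$ one after the other, we get a first group that satisfies (2).

The five groups are its translates by $i\mu u^{(n)}$, $0\leq i\leq4$, where $\mu$ is a large multiple of $Q_n$. They have level $n$ and satisfy (1). For large $\mu$ they satisfy (2), because $u^{(n)}>0$. They also satisfy (3), because no vector of $U$ is parallel to $\va$, $\vb$, $\ve_2$ or $\vf$. A suitable $\mu$ can be computed from $u^{(n)}$, $\delta_n$ and the first group. We then choose $R_n$ and the $M_{n,j}$ large enough, and go on to $n+1$.
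\end{proof}

Let $\Lambda_n=M_{n,1}\ZZ\times\dots\times M_{n,d}\ZZ$. For $\lambda\in\Lambda_n$, the \emph{test} $(n,\lambda)$ is the family of probes $K^i+\lambda$, with the same letters and the same division into groups.

\begin{lemma}\label{lem:disjoint}
Suppose that one probe is designated in each group of each test. Then one can keep one designated probe in each test, so that the probes kept are pairwise disjoint.
\end{lemma}

\begin{proof}
There are five choices per test, and each constraint involves two tests. By compactness it is enough to treat the tests of level at most $N$. We go from level $N$ down to level $0$, and maintain the following property: a kept probe of level $n$ is at distance more than $\delta_n$ from every other kept probe of level at least $n$. Note that $(\delta_n)$ is increasing.

Consider a test $(n,\lambda)$, and the ball of center $\lambda$ and radius $R_n$. Its diameter is $\delta_{n+1}$, so at most one kept probe of higher level meets it. By (4), no other kept probe of higher level comes within distance $\delta_n$ of the test. By (3), the four sides of this one probe come within distance $\delta_n$ of at most four groups. We keep the designated probe of a remaining group. Finally, by (4) and (5), two different tests of level $n$ are at distance more than $\delta_n$.
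\end{proof}

\subsection{The skeleton}

With the notation of Lemma~\ref{lem:tests}, let
\[
T_j(n)=\{m^1_j,w^1_j,\dots,m^r_j,w^r_j\}+M_{n,j}\ZZ .
\]
All elements of $T_j(n)$ have valuation $\nu_j$ equal to $n$, so these sets are disjoint for different $n$. By (2), (4) and (5),
\begin{equation}\label{eq:consecutive}
m^1_j<w^1_j<\dots<m^r_j<w^r_j<m^1_j+M_{n,j}\quad\text{are consecutive in }T_j(n).
\end{equation}
We give each $t\in T_j(n)$ a label $\ell_j(t)\in A\sqcup\{\#,\circ\}$ according to its class modulo $M_{n,j}$. The class of $m^1_j$ gets $\#$, those of the other $m^i_j$ get $\circ$, and that of $w^i_j$ gets $c^i$. Integers outside $\bigcup_nT_j(n)$ get a blank label.

The \emph{standard skeleton} $\kappa^*$ takes the value $(\ell_1(z_1),\dots,\ell_d(z_d))$ at the sites $z$ of $\bigcup_nT_1(n)\times\dots\times T_d(n)$, and is blank elsewhere. Let
\[
H_n=\{z\in\ZZ^d\mid\nu_j(z_j)=n\text{ for at least one }j\}.
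\]
The sites of $H_n$ where $\kappa^*$ is not blank are exactly those of $T_1(n)\times\dots\times T_d(n)$.

\begin{lemma}\label{lem:skeleton}
There is a sofic shift $S$ containing $\kappa^*$ such that, for every $\kappa\in S$ and every $N$, some translate of $\kappa$ agrees with $\kappa^*$ on $H_0\cup\dots\cup H_N$.
\end{lemma}

\begin{proof}
We use two kinds of layers.
\begin{itemize}
\item The layers $E_j$, for $1\leq j\leq d$, carry the labels. For $t\neq0$ let $\theta_j(t)=(\nu_j(t)\bmod2,\ \ell_j(t))$, and let $\theta_j(0)=(0,\text{blank})$. Consider the sequences $y$ such that for every $N$ there is an integer $k$ with
\[
y(t+k)=\theta_j(t)\quad\text{whenever }\nu_j(t)\leq N .
\]
For fixed $N$, the restriction of $\theta_j$ that appears here is periodic and computable from $N$. So the condition for $N$ defines a subshift whose language is decidable, uniformly in $N$. The intersection of these subshifts is effective and contains $\theta_j$. The layer $E_j$ consists of the configurations $z\mapsto y(z_j)$ with $y$ in this intersection. It is sofic by Theorem~\ref{thm:sim}.

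\item The layers $\Omega_j$, for $2\leq j\leq d$, compare valuations. Let $\sigma$ be the $p_1\times p_j$ substitution on $(\ZZ/2\ZZ)^3$ in which the entry $(i,i')$ of $\sigma(\alpha,\beta,\varepsilon)$ is
\[
\begin{array}{ll@{\qquad}ll}
(\alpha+1,\beta+1,\varepsilon)&\text{if }i=0,\ i'=0,&(\alpha+1,0,0)&\text{if }i=0,\ i'\neq0,\\
(0,\beta+1,0)&\text{if }i\neq0,\ i'=0,&(0,0,1)&\text{if }i\neq0,\ i'\neq0.
\end{array}
\]
By induction on $n$, the entry $(\alpha,\beta,\varepsilon)$ at position $(t,t')$ of a block of order $n$ satisfies: $\alpha\equiv\nu_1(t)$ if $t\neq0$; $\beta\equiv\nu_j(t')$ if $t'\neq0$; and, if $(t,t')\neq(0,0)$, then $\varepsilon=1$ exactly when $\nu_1(t)=\nu_j(t')$. The layer $\Omega_j$ is the subshift of $\sigma$ in the coordinates $(z_1,z_j)$, extended to be constant along the others. It is sofic by Theorem~\ref{thm:mozes}.
\end{itemize}
At each site we require the bits $\alpha$ and $\beta$ of $\Omega_j$ to equal the parity bits of $E_1$ and $E_j$ respectively. We output the $d$ labels if none is blank and all the bits $\varepsilon$ equal $1$, and a blank otherwise. The outputs form a sofic shift $S$.

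To obtain $\kappa^*$, take $\theta_j$ in $E_j$. In $\Omega_j$, take the limit of the blocks of order $2n+1$ recentered at $(p_1^{2n},p_j^{2n})$.

Now take any valid superimposition, and fix $N$. Let $k_j$ be given by the definition of $E_j$ for the bound $N+1$. Cut $\Omega_j$ into blocks of order $N+2$, and let $(k'_1,k'_j)$ be the origin of one of them. We claim that $k'_1\equiv k_1\pmod{p_1^{N+1}}$. Otherwise $e=\nu_1(k_1-k'_1)\leq N$. An integer $t$ with $\nu_1(t-k_1)=e+1$ then has $\nu_1(t-k'_1)=e$, so $E_1$ and $\Omega_j$ show different parities at $t$, which is forbidden. In the same way $k'_j\equiv k_j\pmod{p_j^{N+1}}$.

Translate so that $(k_1,\dots,k_d)=0$. If one of $\nu_1(z_1)$ and $\nu_j(z_j)$ is at most $N$, the bit $\varepsilon$ of $\Omega_j$ at $z$ now tells whether they are equal. Hence for $z\in H_n$ with $n\leq N$, all these bits equal $1$ exactly when $z$ has level $n$. In that case the labels at $z$ are the $\ell_j(z_j)$. So the output at $z$ is $\kappa^*(z)$.
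\end{proof}

\subsection{Enforcing the tests}

\begin{lemma}\label{lem:cone}
There is a sofic shift $X_0\supseteq Y$ such that no point of $X_0$ has a pattern of $\F$ occurring at all points of a progression $v+\ZZ u$ with $u\in U$.
\end{lemma}

\begin{proof}
On a configuration $x\in A^{\ZZ^d}$ we superimpose three layers: a skeleton $\kappa\in S$, a layer of curves and a layer of signals. A \emph{node} is a site where $\kappa$ is not blank, and a \emph{start} is a node all of whose labels are $\#$.

\begin{itemize}
\item The curves are made of \emph{edges}. An edge is a segment directed from a site $z$ to $z+y$, where its \emph{type} $y$ is one of $\va,\ve_2,-\vf,-\vb$. It carries a letter of $A$. The rules are:
\begin{enumerate}[(C1)]
\item A site either is the endpoint of no edge, or has exactly one incoming and one outgoing edge. In the second case the two letters are equal, and the type either stays the same or advances by one step in the cycle $\va\to\ve_2\to-\vf\to-\vb\to\va$.
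\item Two distinct edges can meet only at a common endpoint.
\item At an endpoint of an edge of type $\ve_2$ or $-\vf$, the type changes if and only if this site is a node.
\item At a site $z$ where the type changes from $-\vb$ to $\va$, the letter is $x(z)$.
\end{enumerate}
An \emph{exit} is a node whose first label is a letter $c\in A$, and at which a curve with a letter other than $c$ changes from type $\ve_2$ to type $-\vf$.

\item The signals search for exits. Each site $z$ carries a set $\tau(z)\subseteq\{1,\dots,d\}$, where $j\in\tau(z)$ means that a signal leaves $z$ in the direction $\ve_j$. The rules are:
\begin{enumerate}[(S1)]
\item If $z$ is a start, then $1\in\tau(z)$.
\item If $j\in\tau(z)$ and $z+\ve_j$ is not a node, then $j\in\tau(z+\ve_j)$.
\item If $j\in\tau(z)$, $j<d$ and $z+\ve_j$ is a node, then $j+1\in\tau(z+\ve_j)$.
\item If $d\in\tau(z)$ and $z'=z+\ve_d$ is a node but not an exit, then $z'$ is not a start and $1\in\tau(z')$.
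\end{enumerate}
\end{itemize}
All these rules are local. So the set $X_0$ of those $x$ that admit such layers is a sofic shift.

We record two facts about a test $(n,\lambda)$, valid whenever $\kappa$ agrees with $\kappa^*$ on $H_n$. Each line mentioned has a constant coordinate of valuation $n$, so its sites lie in $H_n$.
\begin{enumerate}[(a)]
\item In each probe of the test, $g$, $w$ and $g'$ are nodes, and there is no other node on the sides $[g,w]$ and $[w,g']$. This follows from \eqref{eq:corners} and \eqref{eq:consecutive}, applied to the second coordinate on the first side and to the first coordinate on the second.
\item The site $m^1+\lambda$ is a start. By \eqref{eq:consecutive}, the signal that leaves it advances each coordinate in turn to the next element of $T_j(n)$. So, until it meets an exit, it arrives in the direction $\ve_d$ successively at
\[
w^1+\lambda,\quad m^2+\lambda,\quad\dots,\quad w^r+\lambda,\quad m^1+\lambda+(M_{n,1},\dots,M_{n,d}).
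\]
The last of these sites is a start, and only the sites $w^i+\lambda$ have a label in $A$. By (S4), one of the $w^i+\lambda$ must be an exit.
\end{enumerate}

We show that $Y\subseteq X_0$. Let $x\in Y$ and take $\kappa=\kappa^*$. Since $P_n$ does not occur in $x$, each group of each test $(n,\lambda)$ has a probe $K^i+\lambda$ at whose tip $x$ differs from $c^i$. Designate such a probe in each group, and apply Lemma~\ref{lem:disjoint}. Draw the probes kept, each with the letter of $x$ at its tip. Rules (C1), (C2) and (C4) hold, and (C3) holds by (a). The corner $w$ of each kept probe is an exit. The starts of $\kappa^*$ are exactly the sites $m^1+\lambda$ of the various tests. From each of them, draw the signal of (b) as far as the exit in that test. The union of these signals satisfies (S1)--(S4). Hence $x\in X_0$.

Conversely, let $x\in X_0$, with its layers. Suppose that $P\in\F$ occurs at all points of $v+\ZZ u$, where $u\in U$. Choose $N$ such that each of the finitely many pairs $(P+y,u)$, with $0\leq y_j<u_j$ for all $j$, has an index at most $N$ in our enumeration. This choice does not depend on $v$. So by Lemma~\ref{lem:skeleton} we may translate everything and assume that $\kappa$ agrees with $\kappa^*$ on $H_0\cup\dots\cup H_N$.

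Let $y_j$ be the remainder of $v_j$ modulo $u_j$, and let $n\leq N$ be an index of $(P+y,u)$. The $M_{n,j}$ are pairwise coprime, so there is an integer $k$ with
\[
k\equiv(y_j-v_j)/u_j\pmod{M_{n,j}}\quad\text{for every }j .
\]
Then $\lambda=v+ku-y$ belongs to $\Lambda_n$, and $P_n=P+y$ occurs at all points of $\lambda+\ZZ u$. By Lemma~\ref{lem:tests}(1), the letter of $x$ at the tip of $K^i+\lambda$ is $c^i$, for every $i$.

By (b), some $w^i+\lambda$ is an exit. Let $\gamma$ be the curve through it, whose letter is not $c^i$. We claim that $\gamma$ is the probe $K=K^i+\lambda$. By (C4), this will be a contradiction.

By (a) and (C3), $\gamma$ follows the sides $[g,w]$ and $[w,g']$ of $K$. It arrives at $g$ with type $\va$ and leaves $g'$ with type $-\vb$. All four types lie in the span of $\vf$ and $\ve_2$, so $\gamma$ stays in the plane of $K$. By (C1) and (C2), it is either a simple closed polygon or a simple polygonal line going to infinity at both ends. In both cases it separates this plane in two. In the basis $(\vf,\ve_2)$ the types are $(1,1)$, $(0,1)$, $(-1,0)$ and $(-1,-2)$, so every change of type is a left turn by an angle less than $\pi$. The closed region on the left of $\gamma$ is therefore locally convex. By the Tietze--Nakajima theorem, it is convex.

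This region thus lies on the left of the line carrying any edge of $\gamma$. In particular it lies in the intersection of the four half-planes defined by the sides of $K$, which is bounded. So $\gamma$ is the boundary of a convex polygon, and has only one side of each type. Its four sides lie on the same lines as those of $K$, and hence $\gamma=K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every nonzero $u\in\ZZ^d$ can be sent into $U$ as follows. Permute the coordinates so that $u_1\neq0$, and change signs to make them all nonnegative. Then add the first coordinate to each of the others, and finally add the second to the first. Only a finite set $\mathcal G\subseteq GL_d(\ZZ)$ of maps is used.

A linear change of coordinates preserves effectiveness and soficity. So for each $G\in\mathcal G$, Lemma~\ref{lem:cone} gives a sofic shift containing $Y$ that excludes the progressions with direction in $G^{-1}U$. Let $X$ be the intersection of these shifts. It is sofic and contains $Y$. In a point of $X$, no pattern of $\F$ occurs along a whole progression $v+\ZZ u$ with $u\neq0$. If $x\in X$ has a nonzero period or is Toeplitz, then each of its patterns occurs along such a progression. Hence $x\in Y$.
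\end{proof}

The theorem fails for $d=1$, where every nonempty sofic shift has a periodic point. One cannot ask for $X$ to be an SFT, since it is decidable whether a periodic configuration belongs to a given SFT. Nor can one replace Toeplitz points by all uniformly recurrent points. Indeed, every nonempty sofic shift of dimension $2$ has a point, and hence a minimal subshift, whose $n\times n$ patterns have Kolmogorov complexity $O(n)$ \cite{DLS}. On the other hand, there is a nonempty effective subshift in which they all have complexity $\Omega(n^2)$ \cite{RU}.

\section{Counting the periodic orbits of sofic shifts}\label{S:count}

By Theorem~\ref{thm:main}, it is enough to prove Theorem~\ref{thm:count} for effective subshifts. We begin with the direct implication (Lemma~\ref{lem:count:direct}). For the converse we construct an effective subshift with many periodic orbits (Lemmas~\ref{lem:marker} and~\ref{lem:base}), from which orbits can be removed one at a time.

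\begin{lemma}\label{lem:count:direct}
If $Y\subseteq A^{\ZZ^d}$ is effective, then $c_Y$ is upper semicomputable and $c_Y(L)\leq|A|^{[L]}$.
\end{lemma}

\begin{proof}
From $L$ we can list the orbits of $A^{\ZZ^d}$ with stabilizer $L$, of which there are at most $|A|^{[L]}$. We enumerate the forbidden patterns and cross out an orbit when one of them occurs in it. The number of remaining orbits decreases to $c_Y(L)$.
\end{proof}

The next lemma adapts to finite quotients the argument by which Aubrun, Barbieri and Thomass\'e \cite{ABT} construct aperiodic subshifts. Its point is that neither the alphabet nor the radius depends on $L$.

\begin{lemma}\label{lem:marker}
Let $B$ be an alphabet of $q=2^{55}$ letters. For every $L\in\Lat$ there is $\xi_L\in B^{\ZZ^d}$, with group of periods $L$, such that for all $u\notin L$ and all $z$ there is $y$ with $|y|\leq|u|$ and $\xi_L(z+y)\neq\xi_L(z+y+u)$.
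\end{lemma}

\begin{proof}
The norm of an element of $G=\ZZ^d/L$ is the least norm of a representative. List $G$ as $g_0=0,g_1,g_2,\dots$ by nondecreasing norm. For $i\geq1$, a greedy choice gives $D_i\subseteq\{g_0,\dots,g_i\}$ with $|D_i|\geq(i+1)/3$ and $D_i\cap(D_i+g_i)=\emptyset$.

Choose $\xi:G\to B$ uniformly at random. For $z\in G$, let $\mathcal E_{i,z}$ be the event that $\xi(z+y)=\xi(z+y+g_i)$ for all $y\in D_i$. It has probability at most $q^{-(i+1)/3}$ and involves at most $2(i+1)$ sites. For each $j$, it therefore shares a site with at most $4(i+1)(j+1)$ of the events $\mathcal E_{j,z'}$.

By the Lov\'asz local lemma \cite{AlS}, all the events can be avoided if they have weights $x_{\mathcal E}\in(0,1)$ with $\Pr(\mathcal E)\leq x_{\mathcal E}\prod(1-x_{\mathcal E'})$, the product being over the other events that share a site with $\mathcal E$. Give $\mathcal E_{i,z}$ the weight $2^{-(i+1)}$. We have $1-x\geq e^{-2x}$ for $0\leq x\leq1/2$, and $\sum_{j\geq1}(j+1)2^{-(j+1)}=3/2$. Hence
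\[
2^{-(i+1)}\prod_{j\geq1}\bigl(1-2^{-(j+1)}\bigr)^{4(i+1)(j+1)}\geq(2e^{12})^{-(i+1)}\geq q^{-(i+1)/3}.
\]
Let $\xi_L$ be the lift to $\ZZ^d$ of a coloring that avoids all the events. If $u$ represents $g_i$, then every element of $D_i$ has a representative of norm at most $|u|$. This gives the stated property, which also shows that $\xi_L$ has no period outside $L$.
\end{proof}

\begin{lemma}\label{lem:base}
For every integer $C\geq1$ there is an effective subshift $W$ such that:
\begin{itemize}
\item $c_W(L)\geq C^{[L]}$ for all $L\in\Lat$;
\item it is decidable whether a periodic configuration belongs to $W$;
\item from a periodic point of $W$, one can compute a pattern that occurs in its orbit and in no other orbit of $W$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ be the set of pairs $(\xi,\eta)\in B^{\ZZ^d}\times\{1,\dots,C\}^{\ZZ^d}$ that satisfy, for every $u\neq0$, the following condition:
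\begin{quote}
if there is $z$ such that $\xi(z+y)=\xi(z+y+u)$ for all $|y|\leq|u|$, then $u$ is a period of $(\xi,\eta)$.
\end{quote}
A violation is witnessed by a finite pattern, and these patterns can be listed. So $W$ is an effective subshift.

If $L\subseteq\Gamma_\eta$, then $(\xi_L,\eta)$ is in $W$ and has stabilizer $L$. Since $\xi_L$ has stabilizer exactly $L$, these $C^{[L]}$ points lie in different orbits.

For a configuration with stabilizer $L$, it suffices to check the condition for one shortest $u$ in each nonzero class modulo $L$, and for one $z$ in each class. This is a finite computation.

Finally, let $x\in W$ have stabilizer $L$, with basis $u^1,\dots,u^d$. Take the restriction of $x$ to a ball centered at $0$ that has radius at least $2\max_i|u^i|$ and meets every class modulo $L$. A point of $W$ that extends this pattern has every $u^i$ as a period, so it equals $x$.
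\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Sofic shifts are effective, so the conditions are necessary by Lemma~\ref{lem:count:direct}.

Conversely, let $c$ satisfy them with an integer $C$, and take $W$ from Lemma~\ref{lem:base}. From $L$ we can compute the list $O_{L,1},O_{L,2},\dots$ of all orbits of $W$ with stabilizer $L$. It has at least $c(L)$ terms. Whenever we enumerate an inequality $c(L)<k$ and $O_{L,k}$ exists, we forbid the pattern that singles out $O_{L,k}$. This removes that orbit and no other. We obtain an effective subshift $Y$ with $c_Y=c$. The sofic shift given by Theorem~\ref{thm:main} has the same periodic points.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zeta}]
An orbit of size $n$ with stabilizer $L_0\cong\ZZ^d$ contributes
\[
\sum_{L\subseteq L_0}\frac{n}{[L]}\,s^{[L]}=\log\pi_d(s^n)
\]
to $\log\zeta_X(s)$. This gives Lind's product formula $\zeta_X(s)=\prod_n\pi_d(s^n)^{a_n}$, with $a_n=\sum_{[L]=n}c_X(L)$. The number of subgroups of index $n$ is polynomially bounded in $n$. So for sofic $X$, the sequence $(a_n)$ is upper semicomputable and at most exponential. Conversely, given such a sequence, apply Theorem~\ref{thm:count} with $c(n\ZZ\times\ZZ^{d-1})=a_n$ and $c=0$ on all other lattices.
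\end{proof}

\section{Growth of the number of periodic points in SFTs}\label{S:growth}

We now prove Theorem~\ref{thm:growth}, first the direct implication (Lemma~\ref{lem:growth:direct}) and then the converse (Lemma~\ref{lem:growth:converse}). Write $F_X(n)=|\Fix_{n\ZZ^d}(X)|$.

\begin{lemma}\label{lem:growth:direct}
For a nonempty SFT $X$ we have $0\leq\rho^-(X)\leq\rho^+(X)\leq h(X)$, and these three numbers are respectively $\Sigma_2$, $\Sigma_1$ and $\Pi_1$.
\end{lemma}

\begin{proof}
A point of $\Fix_{n\ZZ^d}(X)$ is determined by its restriction to $[0,n)^d$, which gives the inequalities. The sequence $F_X$ is computable, so $\rho^-(X)$ is $\Sigma_2$. The entropy is $\Pi_1$ by Theorem~\ref{thm:HM}.

Suppose that the forbidden patterns fit in cubes of side $r$. For $n>r$, let $q_n$ be the largest number of points of $\Fix_{n\ZZ^d}(X)$ that agree outside $[r,n)^d+n\ZZ^d$. Then $F_X(n)\leq q_n|A|^{drn^{d-1}}$.

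A cube of side $r$ meets at most one of the blocks $[r,n)^d+nz$. So the $q_n$ fillings can be chosen independently in the different blocks, and $F_X(kn)\geq q_n^{k^d}$ for every $k$. The two inequalities give
\[
\rho^+(X)=\sup_{n>r}\,n^{-d}\log\max(1,q_n).
\]
Since $q_n$ is computable, this number is $\Sigma_1$.
\end{proof}

\begin{lemma}\label{lem:growth:converse}
Every triple $(\rho^-,\rho^+,h)$ satisfying these conditions is realized by an SFT of dimension $d$.
\end{lemma}

\begin{proof}
It is enough to treat $d=2$. Indeed, placing independent points of a planar SFT in all the planes parallel to $\ZZ^2\times\{0\}$ preserves the entropy and replaces $F_X(n)$ by $F_X(n)^{n^{d-2}}$.

Let $Z$ be an SFT of entropy $h$ without periodic points. For instance, take the product of an SFT given by Theorem~\ref{thm:HM} with Kari's aperiodic tile set \cite{Kari}, which is deterministic and so has zero entropy. If $\rho^+=0$, then $Z$ is the SFT we want. Assume from now on that $\rho^+>0$, so that $h>0$.

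After recoding, the rules of $Z$ involve only adjacent sites. Let $Z_a$ be the number of $a\times a$ patterns that obey them, with $Z_0=1$. We have $Z_a\geq2^{ha^2}$ and $Z_{ki}\leq Z_i^{k^2}$. By Theorem~\ref{thm:HM}, there is a computable sequence of rationals $h_i\geq i^{-2}\log Z_i\geq h$ that converges to $h$.

Write $\rho^-=\liminf s_i$ and $\rho^+=\sup t_i$, with computable sequences of nonnegative rationals such that $(t_i)$ is nondecreasing and $t_i<\rho^+$. Interleaving $\min(s_i,t_i)$ and $t_i$ gives a computable sequence $(r_i)$ with
\[
0\leq r_i<\rho^+,\qquad\liminf r_i=\rho^-,\qquad\limsup r_i=\rho^+ .
\]
Run for $\lfloor\log n\rfloor$ steps a machine that prints $(r_1,h_1),(r_2,h_2),\dots$, and let $i(n)$ be the number of pairs completed. Then $i(n)\leq\log n$ and $i(n)\to\infty$. Every positive value is taken on a whole interval $[2^k,2^{k+1})$ with $k\geq1$, and hence at a prime. Let $a(n)$ be the largest multiple $a\geq0$ of $i(n)$ such that $a<n$ and $h_{i(n)}a^2\leq r_{i(n)}n^2$, with $a(n)=0$ if $i(n)=0$. Setting $r_0=0$, we get
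\begin{equation}\label{eq:cell}
n^{-2}\log Z_{a(n)}\leq r_{i(n)}\ \text{ for all }n,\qquad n^{-2}\log Z_{a(n)}=r_{i(n)}+o(1).
\end{equation}

The integer $a(n)$ can be computed from the binary expansion of $n$ in time polynomial in $\log n$. So a multitape Turing machine recognizes the words $1^{a(n)}0^{n-a(n)}$ in linear time. Simulating each tape by two stacks, we get a one-dimensional cellular automaton that recognizes them within the $n$ input cells, in at most $Kn$ steps for some constant $K$.

As in \cite{JV}, periodic points will come from cutting an aperiodic SFT by a grid of squares, each of which carries a computation. Here the computation fixes how much of a square is given to $Z$. The SFT $X$ has four layers.
\begin{itemize}
\item The \emph{grid} consists of complete vertical lines, horizontal lines and diagonals of slope $1$. A site that lies on lines of two kinds must lie on one of the third kind. If all three kinds are present, the abscissas of the vertical lines, the ordinates of the horizontal lines and the intercepts of the diagonals are therefore cosets of a single subgroup of $\ZZ$.

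We also require every row to meet a diagonal between any two vertical lines, ends included. This is checked by a bit, computed from left to right, which records whether a diagonal has been met since the last vertical line. We impose the symmetric rule on columns. So either the grid consists of $m\times m$ squares with their diagonals, for some $m\geq1$, or there is at most one vertical line and at most one horizontal line. Each square includes its left and bottom sides.

\item The \emph{activity} layer gives one bit to each column and one to each row. An active column can have an inactive column on its left only if it is a vertical line. An active row can have an inactive row below it only if it is a horizontal line. On a diagonal the two bits are equal. A site is \emph{active} if its row and its column both are.

\item The \emph{computation} layer runs the cellular automaton upwards, with $K$ steps stored in each row. The vertical lines act as end markers. At each horizontal line the automaton restarts, with the bits of the columns as input, and it must have accepted before the next horizontal line.

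\item The \emph{data} layer puts a letter of $Z$ on each active site and a blank elsewhere. Adjacent active sites obey the rules of $Z$.
\end{itemize}
In an $n\times n$ window, the first three layers are determined by their values within a bounded distance of the boundary. So they have $2^{O(n)}$ patterns. If the grid consists of $m\times m$ squares, then these layers are determined by the grid, and the active sites of each square form an $a(m)\times a(m)$ block in its lower left corner. As $a(m)<m$, the data in different squares are independent.

We now count $\Fix_{n\ZZ^2}(X)$. A periodic point without a grid of squares has no vertical or horizontal line. The bits of its columns are then monotone, hence constant, and so are those of its rows. Since $Z$ has no periodic point, no site is active. There are thus at most $2^{O(n)}$ such points. Every other point has a grid whose size $m$ divides $n$, and each such size occurs. Therefore
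\[
Z_{a(n)}\leq F_X(n)\leq2^{O(n)}+\sum_{m\mid n}m^2\,Z_{a(m)}^{(n/m)^2}.
\]
By \eqref{eq:cell}, the left inequality gives $\rho^-(X)\geq\rho^-$ and $\rho^+(X)\geq\rho^+$. The right inequality gives $\rho^+(X)\leq\rho^+$. For prime $n$ it reads $F_X(n)\leq2^{O(n)}+n^2Z_{a(n)}$, because $a(1)=0$. Since $i(n)$ takes every positive value at a prime, we get $\rho^-(X)\leq\rho^-$.

It remains to compute the entropy. The points with no lines and with all sites active show that $h(X)\geq h$. For the other inequality we use the variational principle. An invariant measure gives mass zero to the points with exactly one vertical line or exactly one horizontal line. So an ergodic measure is carried either by the points with a fixed grid size $m$, or by the points with no vertical or horizontal line. In the first case its entropy is at most $m^{-2}\log Z_{a(m)}\leq h$. In the second case the activity bits are almost surely constant, so the data layer is blank or is a point of $Z$. The entropy is again at most $h$.
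\end{proof}

Lemma~\ref{lem:growth:direct} does not extend to sofic shifts. Let $y>0$ be a $\Pi_1$ number that is not computable, and hence not $\Sigma_1$. Set $c(n\ZZ^d)=\lfloor2^{yn^d}\rfloor$, and $c=0$ on all other lattices. This function is upper semicomputable. By Theorem~\ref{thm:count} it is the orbit count of a sofic shift $X$, and then $\rho^-(X)=\rho^+(X)=y$. No SFT has upper growth rate $y$.

\begin{thebibliography}{CGPV26}

\bibitem[AlS08]{AlS} N. Alon and J. Spencer, \emph{The Probabilistic Method}, 3rd ed., Wiley, 2008.

\bibitem[ABT19]{ABT} N. Aubrun, S. Barbieri and S. Thomass\'e, Realization of aperiodic subshifts and uniform densities in groups, \emph{Groups Geom. Dyn.} 13 (2019); arXiv:1507.03369.

\bibitem[AS13]{AS} N. Aubrun and M. Sablik, Simulation of effective subshifts by two-dimensional subshifts of finite type, \emph{Acta Appl. Math.} 126 (2013), 35--63.

\bibitem[AS11]{ASadic} N. Aubrun and M. Sablik, Multidimensional effective S-adic systems are sofic, arXiv:1103.0895.

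\bibitem[CGPV26]{CGPV} A. Callard, P. Guillon, L. Paviet Salomon and P. Vanier, Pimp my fixpoint: sofic realization of multidimensional substitution-based shift spaces, arXiv:2609.28207.

\bibitem[DLS08]{DLS} B. Durand, L. Levin and A. Shen, Complex tilings, \emph{J. Symbolic Logic} 73 (2008), 593--613.

\bibitem[DRS10]{DRS} B. Durand, A. Romashchenko and A. Shen, Effective closed subshifts in 1D can be implemented in 2D, in \emph{Fields of Logic and Computation}, Lecture Notes in Comput. Sci. 6300, Springer, 2010, 208--226.

\bibitem[Hoc09]{Hoc09} M. Hochman, On the dynamics and recursive properties of multidimensional symbolic systems, \emph{Invent. Math.} 176 (2009), 131--167.

\bibitem[Hoc25]{Hoc25} M. Hochman, Irreducibility and periodicity in $\ZZ^2$ symbolic systems, \emph{Discrete Analysis} 2025:17.

\bibitem[HM10]{HM} M. Hochman and T. Meyerovitch, A characterization of the entropies of multidimensional shifts of finite type, \emph{Ann. of Math.} 171 (2010), 2011--2038.

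\bibitem[JV13]{JV} E. Jeandel and P. Vanier, Characterizations of periods of multidimensional shifts, arXiv:1303.2462.

\bibitem[Kar92]{Kari} J. Kari, The nilpotency problem of one-dimensional cellular automata, \emph{SIAM J. Comput.} 21 (1992), 571--586.

\bibitem[Lin96]{Lind} D. Lind, A zeta function for $\ZZ^d$-actions, in \emph{Ergodic Theory of $\ZZ^d$ Actions}, London Math. Soc. Lecture Note Ser. 228, Cambridge Univ. Press, 1996, 433--450.

\bibitem[LM95]{LM} D. Lind and B. Marcus, \emph{An Introduction to Symbolic Dynamics and Coding}, Cambridge Univ. Press, 1995.

\bibitem[Mey11]{Mey} T. Meyerovitch, Growth-type invariants for $\ZZ^d$ subshifts of finite type and arithmetical classes of real numbers, \emph{Invent. Math.} 184 (2011); arXiv:0902.0223.

\bibitem[Moz89]{Moz} S. Mozes, Tilings, substitution systems and dynamical systems generated by them, \emph{J. Analyse Math.} 53 (1989), 139--186.

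\bibitem[Nak28]{Nak} S. Nakajima, \"Uber konvexe Kurven und Fl\"achen, \emph{T\^ohoku Math. J.} 29 (1928), 227--230.

\bibitem[Rob71]{Rob} R. Robinson, Undecidability and nonperiodicity for tilings of the plane, \emph{Invent. Math.} 12 (1971), 177--209.

\bibitem[RU06]{RU} A. Rumyantsev and M. Ushakov, Forbidden substrings, Kolmogorov complexity and almost periodic sequences, in \emph{STACS 2006}, Lecture Notes in Comput. Sci. 3884, Springer, 2006, 396--407.

\bibitem[Tie28]{Tie} H. Tietze, \"Uber Konvexheit im kleinen und im gro\ss en und \"uber gewisse den Punkten einer Menge zugeordnete Dimensionszahlen, \emph{Math. Z.} 28 (1928), 697--707.

\end{thebibliography}

\end{document}
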